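\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\lcm}{\operatorname{lcm}}

\numberwithin{equation}{section}

\title{The largest modulus and the reciprocal sum\\ of an irreducible covering set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite set of integers greater than $1$ is a covering set if its elements are the moduli of a covering system, and it is irreducible if no proper subset is a covering set. Erd\H{o}s asked how small the largest element of an irreducible covering set of size $k$ can be, and how large the sum of the reciprocals of its elements can be. We answer both questions asymptotically: the two extremal values are $(1+o(1))k/(1-\log2)$ and $(3/2-\log2+o(1))\log k$.
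\end{abstract}

\section{Introduction and main results}

Suppose that $1<n_1<\cdots<n_k$ are integers such that suitable residue classes $a_i \pmod{n_i}$ cover $\Z$, and that no choice of residues gives a cover once any of the moduli is discarded. How small can $n_k$ be, and how large can $\sum_{i=1}^k1/n_i$ be? We prove that the answers are asymptotic to $3.2588\ldots\,k$ and $0.8068\ldots\,\log k$. Both constants come from the distribution of the integers whose prime factors are at most about $\sqrt k$.

A \emph{covering system} is a finite family of residue classes with union $\Z$. It is \emph{minimal} if no proper subfamily has union $\Z$. A finite set $\M$ of integers greater than $1$ is a \emph{covering set} if some covering system consists of one class modulo each element of $\M$. A covering set is \emph{irreducible} if none of its proper subsets is a covering set. Irreducibility is more restrictive than minimality, since all residues may be chosen afresh after a modulus is removed. Put
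\[
f(k)=\min_{\M}\,\max\M,\qquad g(k)=\max_{\M}\sum_{n\in\M}\frac1n,
\]
where $\M$ runs over the irreducible covering sets with $k$ elements.

In 1980, Erd\H{o}s~\cite{Er} posed several questions on irreducible covering sets (see also~\cite{Bl}). He asked for their number, for the extreme values of $n_k$, and for the maximal reciprocal sum. He also asked whether the divisors $d>1$ of $n$ form an irreducible covering set for infinitely many $n$. Sun~\cite{Su} showed that they do. Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba~\cite{BBMST2} found the asymptotics of the logarithm of the number of minimal covering systems of size $k$, which bounds the number of irreducible covering sets from above. A theorem of Simpson~\cite{Si} implies $n_k\le2^{k-1}$. To our recollection, the estimates $f(k)=k^{1+o(1)}$ and $g(k)\asymp\log k$ have been announced informally in connection with~\cite{Bl}, and we claim no priority for estimates of that strength. Our result gives asymptotic formulas for both functions.

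\begin{theorem}\label{thm:main}
As $k\to\infty$,
\[
f(k)=\left(\frac1{1-\log2}+o(1)\right)k
\quad\text{and}\quad
g(k)=\left(\frac32-\log2+o(1)\right)\log k.
\]
\end{theorem}

The lower bound for $f(k)$ and the upper bound for $g(k)$ are consequences of the theorems of Simpson and Dickman, stated below as Lemmas~\ref{lem:simpson} and~\ref{lem:dickman}. Let $\M$ be an irreducible covering set of size $k$, and let $y=\sqrt k\log k$. Any covering system with these moduli is minimal, so the primes dividing elements of $\M$ satisfy $\sum(p-1)<k$. Since $1/p\le2(p-1)/y^2$ for $p>y$, those exceeding $y$ have reciprocal sum at most $2/\log^2k$. Thus, if $\Psi(u,y)$ counts the positive integers up to $u$ with no prime factor exceeding $y$, then
\begin{equation}\label{eq:easy}
|\M\cap[1,u]|\le\Psi(u,y)+\frac{2u}{\log^2k}\qquad(u\ge1).
\end{equation}
Take $u=\max\M>k$. Either $u>4k$, or~\eqref{eq:easy} gives $k\le(1-\log2+o(1))u$. This bounds $f(k)$ from below. The elements of $\M$ exceeding $k$ have reciprocal sum at most $1$, so partial summation in~\eqref{eq:easy} gives
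\[
\sum_{n\in\M}\frac1n\le\left(\int_0^1\rho(2t)\,dt+o(1)\right)\log k
=\left(\frac32-\log2+o(1)\right)\log k,
\]
where $\rho$ is Dickman's function. The two opposite inequalities come from a single construction, described in Proposition~\ref{prop:main}.

Section~2 fixes notation, states this proposition and deduces the theorem from it. Part (i) of the proposition is proved in Section~3, and part (ii) in Section~4.

\section{Notation and preliminaries}

For real $a,b$, we write $[a,b]$ for the set of integers $n$ with $a\le n\le b$. The letters $p,q,P$ denote primes. For a positive integer $n$, the symbols $\tau(n)$, $\omega(n)$ and $P^+(n)$ stand for the number of its divisors, the number of its distinct prime factors and its largest prime factor, with $P^+(1)=1$. We call $n$ \emph{$y$-smooth} if $P^+(n)\le y$. The prime number theorem and the bound $\tau(n)=n^{o(1)}$ are used without comment.

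It is convenient to allow repeated moduli. A \emph{sequence} is a finite unordered list of positive integers, in which equal terms are regarded as different objects. We write $|S|$ for the number of terms of $S$, $S\uplus T$ for the concatenation of $S$ and $T$, and $m^{[c]}$ for the sequence of $c$ copies of $m$. We abbreviate $S\uplus m^{[1]}$ to $S\uplus m$. Further,
\begin{itemize}
\item an \emph{assignment} for $S$ is a choice of one residue class modulo each term of $S$;
\item the \emph{residual set} of an assignment is the set of integers in none of its classes;
\item $S$ is \emph{covering} if some assignment for $S$ has empty residual set;
\item $S$ is \emph{irreducible} if it is covering and no proper subsequence is covering.
\end{itemize}
A covering sequence remains covering when a term is replaced by one of its divisors.

Two classical theorems are needed.

\begin{lemma}[Simpson~\cite{Si}]\label{lem:simpson}
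If a minimal covering system has $k$ classes, and the least common multiple of its moduli is $\prod_pp^{a_p}$, then $k\ge1+\sum_pa_p(p-1)$.
\end{lemma}

\begin{lemma}[{Dickman; see~\cite[Chapter~III.5]{Te}}]\label{lem:dickman}
If $u\to\infty$ and $\log u/\log y\to t>0$, then $\Psi(u,y)/u\to\rho(t)$. The function $\rho$ is continuous, equals $1$ for $0\le t\le1$, equals $1-\log t$ for $1\le t\le2$, and tends to $0$ at infinity.
\end{lemma}

The next lemma turns irreducible sequences into irreducible sets. The set $\A(W)$ in it is a standard device; compare~\cite{Su} and the frames of~\cite{BBMST2}.

\begin{lemma}\label{lem:lift}
Let $w\ge2$, let $W=\prod_{p\le w}p^{a_p}$ be divisible by every element of $[1,w]$, and put
\[
\A(W)=\{ip^j: p\le w,\ j\in[1,a_p],\ i\in[1,p-1]\}.
\]
Let $m_1,\ldots,m_\ell$ be an irreducible sequence of integers greater than $1$ and coprime to $W$. Let $d_1,\ldots,d_\ell$ be divisors of $W$ such that the products $d_\nu m_\nu$ are distinct and every element of $\A(W)$ divides some $d_\nu$. Then
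\[
\M=\A(W)\cup\{d_1m_1,\ldots,d_\ell m_\ell\}
\]
is an irreducible covering set of size $\ell+\sum_{p\le w}a_p(p-1)$.
\end{lemma}

\begin{proof}
The numbers $ip^j$ divide $W$. They are distinct, since $P^+(ip^j)=p$ and $p\nmid i$. This gives the size of $\M$.

The classes $ip^{j-1}\pmod{ip^j}$ cover $\Z\setminus W\Z$. Indeed, suppose that $W\nmid\xi$. Let $p\le w$ be the least prime with $p^{a_p}\nmid\xi$, and let $p^{j-1}$ be the exact power of $p$ dividing $\xi$. Then $\xi\equiv ip^{j-1}\pmod{p^j}$ for some $i\in[1,p-1]$, and $i\mid\xi$ by the choice of $p$.

On the other hand, every assignment for $\A(W)$ misses a class modulo $W$. To see this, fix $p$ and enlarge each class modulo $ip^j$ to a class modulo $p^j$. The enlarged classes have total density at most $\sum_{j=1}^{a_p}(p-1)p^{-j}<1$, so they miss a class modulo $p^{a_p}$. Now apply the Chinese remainder theorem.

It follows that, for $I\subseteq[1,\ell]$, the set $\A(W)\cup\{d_\nu m_\nu:\nu\in I\}$ is covering if and only if $(m_\nu)_{\nu\in I}$ is covering. If classes $b_\nu\pmod{m_\nu}$ cover $\Z$, then their respective intersections with $d_\nu\Z$ cover $W\Z$. Conversely, if classes $b_\nu\pmod{d_\nu m_\nu}$ cover a class modulo $W$, then the classes $b_\nu\pmod{m_\nu}$ cover $\Z$, because the $m_\nu$ are coprime to $W$.

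Hence $\M$ is covering, and no set $\M\setminus\{d_\nu m_\nu\}$ is. Suppose that $\M\setminus\{a\}$ is covering for some $a\in\A(W)$, and choose $\nu$ with $a\mid d_\nu$. Replacing $d_\nu m_\nu$ by its divisor $a$ shows that $\M\setminus\{d_\nu m_\nu\}$ is covering, a contradiction.
\end{proof}

We now set up the construction. Fix $0<\eta<1/100$, and put
\[
\theta=\rho\left(\frac2{1-2\eta}\right)-\rho\left(\frac1\eta\right).
\]
Since $\theta\to1-\log2$ as $\eta\to0$, we may assume that $\theta-\eta>1/4$. From now on, $k$ is sufficiently large in terms of $\eta$, and $o(1)$ refers to $k\to\infty$ with $\eta$ fixed. Let
\begin{gather*}
x=\frac k{\theta-\eta},\qquad
w=\exp\bigl((\log x)^{1/2}\bigr),\qquad
s=\exp\bigl((\log x)^{2/3}\bigr),\\
z=\lceil x^{1/4+\eta/4}\rceil,\qquad
X=x^{1/2-\eta},\qquad
Y=x^{1/2-\eta/8}.
\end{gather*}

A sparse set of primes is kept aside, in order to adjust the size of the final set. Let $r_1=2$, and let $r_{i+1}$ be the largest prime not exceeding $2r_i-1$. We call the $r_i$ \emph{reserved}. By Bertrand's postulate they increase strictly, and therefore $r_{i+2}\ge2r_i$. So $O(\log x)$ of them are at most $x$, and $\sum_{r_i>w}1/r_i\le4/w$. Let $\Q$ be the set of non-reserved primes $p$ with $w<p\le X$.

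Let $\B_0$ be the set of integers $n\le x$ with $P^+(n)>x^\eta$ that can be written as
\[
n=d(n)m(n),
\]
where $d(n)\le s$ is $w$-smooth and $m(n)$ is a product of distinct primes of $\Q$.

\begin{lemma}\label{lem:count}
The following hold uniformly for $1\le u\le x$.
\begin{enumerate}
\item[(i)] $|\B_0\cap[1,u]|=\Psi(u,X)-\Psi(u,x^\eta)+o(1)u$.
\item[(ii)] At least $ux^{-o(1)}$ elements of $[1,u]$ are squarefree and $w$-smooth.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the logarithms of the largest $w$-smooth divisors of the elements of $[1,u]$ have sum at most $u\sum_{p\le w}(\log p)/(p-1)=O(u\log w)$. Hence only $O(u\log w/\log s)$ of these divisors exceed $s$. Also, only $O(u/w)$ elements of $[1,u]$ are divisible by a reserved prime exceeding $w$ or by the square of a prime exceeding $w$. Every other $n\le u$ with $x^\eta<P^+(n)\le X$ lies in $\B_0$.

For (ii), let $t=\lfloor\log u/\log w\rfloor\le(\log x)^{1/2}$. If $t=0$, the integer $1$ suffices. Otherwise, the products of $t$ distinct primes up to $w$ are at most $u$, and their number is
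\[
\binom{\pi(w)}t\ge\left(\frac{\pi(w)}t\right)^t\ge\frac{w^t}{(2\log x)^t}\ge\frac u{w(2\log x)^t}=ux^{-o(1)}.\qedhere
\]
\end{proof}

In particular, $|\B_0|=(\theta+o(1))x>k$. Let $\B$ consist of the $k-\lceil x^{1-\eta/3}\rceil$ smallest elements of $\B_0$. Since $|\B|>x/4$, we have
\begin{equation}\label{eq:initial}
\B_0\cap[1,x/4]\subseteq\B.
\end{equation}
Finally, define the sequences
\[
B=(m(n))_{n\in\B},\qquad R=\biguplus_{p\in\Q,\ p>z}p^{[p-z]}.
\]

\begin{proposition}\label{prop:main}
With the notation above, the following hold for all sufficiently large $k$.
\begin{enumerate}
\item[(i)] The sequence $B\uplus R$ is not covering.
\item[(ii)] There is an irreducible covering set $\M\subseteq[2,x]$ such that $|\M|=k$ and
\begin{equation}\label{eq:target}
\sum_{\substack{n\in\B_0\setminus\M\\ n\le x^{1-\eta}}}\frac1n=o(1).
\end{equation}
\end{enumerate}
\end{proposition}

\noindent{\bf Proof of Theorem~\ref{thm:main}.}
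Proposition~\ref{prop:main}(ii) gives $f(k)\le k/(\theta-\eta)$ for large $k$. By~\eqref{eq:target}, Lemmas~\ref{lem:dickman} and~\ref{lem:count}(i), and partial summation,
\[
\liminf_{k\to\infty}\frac{g(k)}{\log k}\ge
\int_0^{1-\eta}\left(\rho\left(\frac{2t}{1-2\eta}\right)-\rho\left(\frac t\eta\right)\right)dt.
\]
As $\eta\to0$, the number $\theta-\eta$ tends to $1-\log2$, and the integral tends to $\int_0^1\rho(2t)\,dt=3/2-\log2$ by dominated convergence. These bounds match those obtained in Section~1.
\hfill$\Box$

\medskip
The sequence $R$ serves to leave only $z$ residues modulo each large prime. The value of $z$ is large enough for (i) to hold. It is also small enough that any $z^2X$ terms of $B$ can complete a cover, once the residues modulo the primes up to $x^{1/3}$ are fixed. We shall add a few terms to $B\uplus R$, obtaining a sequence which is still not covering but can fix all these residues. Almost every term of $B$ will then be indispensable.

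\section{The non-covering sequence}

The argument of this section is a simple form of the distortion method of Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba~\cite{BBMST1}, which grew out of the work of Hough~\cite{Ho}. We use a high moment in place of the second moment.

\medskip
\noindent{\bf Proof of Proposition~\ref{prop:main}(i).}
Fix an assignment for $B\uplus R$. For each $p\in\Q$, choose a set $\Omega_p$ of $\min(p,z)$ residues modulo $p$, none of which is assigned to a term of $R$ equal to $p$.

We choose random residues $\xi_q\in\Omega_q$ for $q\in\Q$, in increasing order of $q$. Suppose that $\xi_p$ has been chosen for all $p<q$. Let $N_q$ be the number of terms $m$ of $B$ with $P^+(m)=q$ whose class agrees with $\xi_p$ modulo every prime $p\mid m/q$. Each of these terms \emph{forbids} the residue of its class modulo $q$. If $N_q\le|\Omega_q|/2$, choose $\xi_q$ uniformly among the elements of $\Omega_q$ that are not forbidden. Otherwise, call $q$ \emph{bad} and choose $\xi_q$ uniformly in $\Omega_q$.

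If no prime is bad, then an integer congruent to $\xi_q$ modulo every $q\in\Q$ lies in the residual set. It is therefore enough to show that this happens with positive probability.

For a product $a$ of distinct primes of $\Q$, let $\lambda(a)=\prod_{p\mid a}|\Omega_p|^{-1}$. Given the earlier choices, each value of $\xi_p$ has probability at most $2/|\Omega_p|$. Hence $(\xi_p)_{p\mid a}$ takes any prescribed value with probability at most $\tau(a)\lambda(a)$.

If $q\le x^\eta$, then $N_q=0$. Let $q>x^\eta$. Let $\D$ be the set of products $a\le x/q$ of distinct primes of $\Q$ smaller than $q$, and put $\Lambda=\sum_{a\in\D}\lambda(a)$. We claim that
\begin{equation}\label{eq:mass}
\frac{\Lambda}{|\Omega_q|}\le x^{-\eta+o(1)}.
\end{equation}
If $q\le z$, then $\lambda(a)=1/a$ on $\D$, so $\Lambda\le1+\log x$, whereas $|\Omega_q|=q>x^\eta$. If $q>z$, then every $a\in\D$ satisfies $a<x/z<z^3$, and so has at most two prime factors exceeding $z$. The product of these factors has at most $X$ possible values when there is one of them, and at most $x/z$ when there are two. Thus
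\[
\frac{\Lambda}{|\Omega_q|}\le(1+\log x)\left(\frac1z+\frac X{z^2}+\frac x{z^4}\right)\le x^{-\eta+o(1)},
\]
which proves~\eqref{eq:mass}.

Let $t=\lceil1/\eta\rceil$. Each integer occurs at most $s=x^{o(1)}$ times in $B$, and each positive integer up to $x^t$ has $x^{o(1)}$ divisors. Expanding $N_q^t$, we obtain
\[
\mathbb E\,N_q^t\le x^{o(1)}\sum_{a_1,\ldots,a_t\in\D}\lambda\bigl(\lcm(a_1,\ldots,a_t)\bigr).
\]
Let $L\le x^t$ be a product of distinct primes of $\Q$. An element $a\in\D$ is determined by $\gcd(a,L)$ and $a'=a/\gcd(a,L)$. Moreover, $a'\in\D$ and $\lambda(\lcm(L,a))=\lambda(L)\lambda(a')$. Therefore
\[
\sum_{a\in\D}\lambda\bigl(\lcm(L,a)\bigr)\le\tau(L)\lambda(L)\Lambda.
\]
Summing over $a_t,a_{t-1},\ldots,a_1$ in turn gives $\mathbb E\,N_q^t\le x^{o(1)}\Lambda^t$. By Markov's inequality and~\eqref{eq:mass}, the probability that $q$ is bad is at most
\[
x^{o(1)}\left(\frac{2\Lambda}{|\Omega_q|}\right)^t\le x^{-1+o(1)},
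\]
uniformly in $q$. Since $|\Q|\le x^{1/2}$, the probability that some prime is bad is less than $1$.
\hfill$\Box$

\section{The irreducible set}

We shall need to imitate very large moduli by moduli below $x$. Let $P$ and $p$ be distinct primes, let $e$ be squarefree and coprime to $Pp$, and let $c\ge0$ be an integer with $2c\,\omega(e)\le P-1$. Define
\[
\Gamma(P,e,p,c)=(Pp)^{[c]}\uplus\biguplus_{q\mid e}(Pq)^{[2c]}\uplus P^{[P-1-2c\,\omega(e)]}.
\]
This sequence has $P-1+c$ terms. By a \emph{set of type $(e,p,c)$} we mean the intersection of one class modulo $e$ with a union of at most $c$ classes modulo $p$.

\begin{lemma}\label{lem:imitate}
Let $\Gamma=\Gamma(P,e,p,c)$, and let $V$ be a sequence with no term divisible by $P$.
\begin{enumerate}
\item[(i)] Every set of type $(e,p,c)$ is covered by some assignment for $\Gamma$.
\item[(ii)] If $V\uplus\Gamma$ is covering, then some assignment for $V$ has its residual set inside a set of type $(e,p,c)$.
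\item[(iii)] If $c=1$ and $V\uplus ep$ is irreducible, then $V\uplus\Gamma$ is irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let the set be given by a residue $a$ modulo $e$ and a set $C$ of residues modulo $p$. Give the $P-1$ terms other than $Pp$ the distinct nonzero residues modulo $P$, and give each term $Pq$ with $q\mid e$ the residue $a$ modulo $q$. Give all terms $Pp$ the residue $0$ modulo $P$, and let their residues modulo $p$ include $C$.

For (ii), fix a covering assignment for $V\uplus\Gamma$, and let $\xi$ lie in none of the classes of $V$. Call a term $Pb$ of $\Gamma$ \emph{active} if its class agrees with $\xi$ modulo $b$. Let $L$ be the least common multiple of $ep$ and the terms of $V$. The integers $\xi+iL$ with $i\in[0,P-1]$ are missed by $V$ and are distinct modulo $P$. They are therefore covered by $P$ different terms of $\Gamma$, all of which are active. So at most $c-1$ terms are inactive.

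If $c=0$, this shows that no such $\xi$ exists. If $c\ge1$, then some term $Pp$ is active, which confines $\xi$ to at most $c$ fixed classes modulo $p$. For each $q\mid e$, more than half of the $2c$ terms $Pq$ are active, so $\xi$ has the residue modulo $q$ shared by a majority of these terms. Thus the class of $\xi$ modulo $e$ does not depend on $\xi$.

For (iii), parts (i) and (ii) show that, for each subsequence $V'$ of $V$, the sequence $V'\uplus\Gamma$ is covering if and only if $V'\uplus ep$ is. Hence $V\uplus\Gamma$ is covering, and no term of $V$ can be removed. If a term of $\Gamma$ is removed, then the other $P-1$ terms miss a class modulo $P$ under any assignment. Since $V$ is not covering, its residual set meets this class.
\end{proof}

When we apply (iii), we say that the term $ep$ is \emph{expanded at $P$}. This increases the length of the sequence by $P-1$.

\medskip
\noindent{\bf Proof of Proposition~\ref{prop:main}(ii).}
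In any assignment for a sequence containing $R$, we may and shall assume that equal terms of $R$ receive distinct classes, since moving a repeated class cannot enlarge the residual set. The residual set then meets at most $z$ classes modulo each $p\in\Q$.

Let $p_1<\cdots<p_N$ be the primes of $\Q$ up to $x^{1/3}$. Put $e_j=p_1\cdots p_j$ for $j\in[0,N]$, and let $E=e_N$. Let $h=\lceil x^{1/7}\rceil$ and $t=\lceil z/h\rceil$. Then
\[
2hN\le4x^{10/21}<X-1,\qquad Nt+1\le x^{0.45}.
\]
Call the non-reserved primes $P$ with $X<P\le2X$ \emph{auxiliary}. There are more than $Nt+1$ of them.

We first construct sequences $U_0,\ldots,U_N$, each containing $B\uplus R$, such that
\begin{equation}\label{eq:critical}
U_j\text{ is not covering},\qquad U_j\uplus e_j\text{ is covering}.
\end{equation}
Since $e_0=1$, part (i) of the proposition allows us to take $U_0=B\uplus R$. Suppose that $U_j$ has been constructed, where $j<N$. Choose auxiliary primes $P_1,\ldots,P_t$ that are distinct and have not been used before. For $c_1,\ldots,c_t\in[0,h]$, consider
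\begin{equation}\label{eq:family}
U_j\uplus\biguplus_{i=1}^t\Gamma(P_i,e_j,p_{j+1},c_i).
\end{equation}
If all $c_i=0$, then~\eqref{eq:family} is not covering, by $t$ applications of Lemma~\ref{lem:imitate}(ii). If all $c_i=h$, then it is covering. Indeed, some residual set of $U_j$ lies in one class modulo $e_j$ and meets at most $z\le th$ classes modulo $p_{j+1}$. It lies in a union of $t$ sets of type $(e_j,p_{j+1},h)$, and Lemma~\ref{lem:imitate}(i) applies.

Raising the $c_i$ by one unit at a time, we find values for which~\eqref{eq:family} is not covering, but becomes covering when a certain $c_i$ is replaced by $c_i+1$. Let $U_{j+1}$ be this non-covering sequence, and write $U_{j+1}=V\uplus\Gamma(P_i,e_j,p_{j+1},c_i)$. By Lemma~\ref{lem:imitate}(ii), some residual set of $V$ lies in a set of type $(e_j,p_{j+1},c_i+1)$. Such a set is contained in the union of a set of type $(e_j,p_{j+1},c_i)$ and one class modulo $e_{j+1}$. By Lemma~\ref{lem:imitate}(i), the sequence $U_{j+1}\uplus e_{j+1}$ is covering. This establishes~\eqref{eq:critical}.

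Put $U=U_N$. Each of the $Nt$ sequences $\Gamma$ in $U$ has at most $3X$ terms, so
\begin{equation}\label{eq:length}
|U|\le|\B|+X^2+x^{0.96}.
\end{equation}
Among the covering subsequences of $U\uplus E$, choose one, $T$, whose terms have the least sum. Then $T$ is irreducible, and it contains $E$ because $U$ is not covering. Let $\F$ be the set of those $n\in\B$ whose term $m(n)$ is absent from $T$. We claim that
\begin{equation}\label{eq:F}
|\F|<z^2X\le2x^{1-\eta/2}.
\end{equation}

Suppose that $|\F|\ge z^2X$. Let $U'$ be obtained from $U$ by deleting the terms indexed by $\F$. Then $U'$ contains $R$, and $U'\uplus E$ is covering. Let $\Q'$ be the set of primes of $\Q$ exceeding $x^{1/3}$. There are an integer $a$ and sets $\Omega_p$ of $z$ residues modulo $p$, for $p\in\Q'$, such that some residual set of $U'$ is contained in
\begin{equation}\label{eq:box}
\{\xi\in\Z:\ \xi\equiv a\ (\mathrm{mod}\ E),\ \ \xi\bmod p\in\Omega_p\text{ for all }p\in\Q'\}.
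\end{equation}
A deleted term $m\le x$ is squarefree and has at most two prime factors in $\Q'$, and its other prime factors divide $E$. Give it the residue $a$ modulo $\gcd(m,E)$, and a uniformly random residue from $\Omega_p$ for each $p\in\Q'$ dividing $m$. Make all these choices independently.

Split~\eqref{eq:box} into cells according to the residues modulo the primes of $\Q'$. There are at most $z^{\pi(X)}<\exp(X)$ cells. Each deleted term covers a given cell with probability at least $z^{-2}$. The expected number of cells covered by no deleted term is therefore less than
\[
\exp(X)\,(1-z^{-2})^{z^2X}\le1.
\]
So some choice covers~\eqref{eq:box}. Then $U$ is covering, contrary to~\eqref{eq:critical}. This proves~\eqref{eq:F}.

We next show that
\begin{equation}\label{eq:Fsum}
\sum_{n\in\F,\ n\le x^{1-\eta}}\frac1n=o(1).
\end{equation}
Let $1\le u\le x^{1-\eta}$ and $v=(x/(4u))^{1/3}$, so that $x^{\eta/3}/2\le v\le x^{1/3}$. Take $n\in\F\cap[1,u]$. Let $b$ be a product of three distinct primes of $\Q$ that lie between $v/2$ and $v$ and do not divide $n$. There are at least $x^{1-o(1)}/u$ choices for $b$. By~\eqref{eq:initial}, we have $nb\in\B$, and $m(nb)=m(n)b$. If the term indexed by $nb$ belonged to $T$, replacing it by the unused term $m(n)$ would give a covering subsequence of $U\uplus E$ with smaller sum. Hence $nb\in\F$. Each element of $\F$ arises from at most $x^{o(1)}$ pairs $(n,b)$, so~\eqref{eq:F} yields
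\[
|\F\cap[1,u]|\le ux^{-\eta/2+o(1)},
\]
uniformly in $u$. Partial summation gives~\eqref{eq:Fsum}.

It remains to reach the size $k$ exactly and to make the moduli distinct. Expand the term $E$ of $T$ at an unused auxiliary prime $P_0$, and call the resulting irreducible sequence $T'$. For $p\le w$, let $a_p=\lfloor\log s/\log p\rfloor$. By~\eqref{eq:length}, \eqref{eq:F} and the choice of $|\B|$, the integer
\[
\Delta=k-|T'|-\sum_{p\le w}a_p(p-1)
\]
satisfies $\Delta=(1+o(1))x^{1-\eta/3}$.

Let $\PP$ consist of the reserved primes up to $Y$ and all primes $p$ with $Y/2<p\le Y$. Let $p<p'$ be consecutive elements of $\PP$, and let $r_i$ be the largest reserved prime not exceeding $p$. Then $p'\le r_{i+1}$, and so $p'-1\le2(p-1)$. As $2\in\PP$, it follows by induction that each number $p-1$ with $p\in\PP$ is at most $1$ plus the sum of the smaller ones. Hence every integer from $0$ to $\sum_{p\in\PP}(p-1)$ is a subsum of these numbers. Their total is at least $x^{1-\eta/4-o(1)}>\Delta$. So there is a set $\PP'\subseteq\PP$ with
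\[
\sum_{p\in\PP'}(p-1)=\Delta.
\]

For each $p\in\PP'$ with $p\le w$, increase $a_p$ by $1$. Let $W=\prod_{p\le w}p^{a_p}$, with the new exponents. Every $w$-smooth integer up to $s$ divides $W$, and all elements of $\A(W)$ are at most $sw^2=x^{o(1)}$.

The primes $P\in\PP'$ with $P>w$ are neither in $\Q$ nor auxiliary, so they divide no term of $T'$. For each of them, choose a different $n\in\B\setminus\F$ with $n>x^{1-\eta}$, and expand the term $m(n)$ at $P$. There are enough such $n$ by~\eqref{eq:F}, and the expansion is permitted because $2\omega(m(n))<w-1$. By Lemma~\ref{lem:imitate}(iii), we obtain an irreducible sequence $T''$. Its terms exceed $1$ and are coprime to $W$, and
\begin{equation}\label{eq:size}
|T''|+\sum_{p\le w}a_p(p-1)=k.
\end{equation}

We now attach a multiplier $d\mid W$ to every term of $T''$. A surviving term $m(n)$ of $B$ receives $d(n)$. The other terms come from $R$ or from sequences $\Gamma$ with different primes $P$. If a value $m$ occurs $c\ge1$ times among these other terms, then
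\begin{equation}\label{eq:room}
cm\le x^{1-\eta/4}.
\end{equation}
Indeed, if $m$ is prime, then $c\le m\le Y$. If $m=Pq$ with $P$ auxiliary, then $cm\le2h\cdot2X\cdot x^{1/3}\le8x^{41/42-\eta}$. If $m=Pq$ with $P\in\PP'$, then $cm\le2XY$.

By Lemma~\ref{lem:count}(ii) and~\eqref{eq:room}, the number of divisors of $W$ up to $x/m$ is at least $cx^{\eta/4-o(1)}\ge c+s$. At most $s$ of them have been attached to terms of $B$ equal to $m$. So the $c$ copies of $m$ can receive distinct unused multipliers $d\le x/m$. The value $P_0$ does not occur in $B$, and it occurs at least $P_0-1-2N>|\A(W)|$ times in $T''$. Since $sw^2P_0\le x$, we may choose its multipliers so that they include every element of $\A(W)$.

The products of the terms with their multipliers are distinct and at most $x$. By Lemma~\ref{lem:lift} and~\eqref{eq:size}, they form together with $\A(W)$ an irreducible covering set $\M\subseteq[2,x]$ of size $k$. This set contains every $n\in\B\setminus\F$ with $n\le x^{1-\eta}$. Hence~\eqref{eq:target} follows from~\eqref{eq:initial} and~\eqref{eq:Fsum}.
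\hfill$\Box$

\end{document}
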